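\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\qf}[1]{\langle #1\rangle}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\HSpin}{HSpin}

\begin{document}

\title{Unimodular lattices in irreducible representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garibaldi, Guralnick and Nakano determined when the Weyl lattice of a split simple group over $\ZZ$ is unimodular, and when the Lie algebra of such a group is unimodular. We solve the general problem behind both results. We list all irreducible representations that contain some stable lattice on which the invariant form, or the contravariant form, is unimodular. The list includes infinite families indexed by solutions of Pell equations, and the representation of $E_7$ of dimension $8645$. Over a fixed number field, we bound the highest weights that can occur, independently of the root system.
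\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a split, simple, simply connected group over $\ZZ$, and let $V(\la)$ be its irreducible representation over $\QQ$ with highest weight $\la$. To reduce $V(\la)$ modulo primes one has to choose a $G$-stable lattice. The usual choice is the Weyl lattice $V_\ZZ(\la)$, which is generated by a highest weight vector. Garibaldi, Guralnick and Nakano \cite{GGN} proved a conjecture of Gross: the reductions of $V_\ZZ(\la)$ are all irreducible only when $\la$ is minuscule or is the highest root of $E_8$. An equivalent statement is that these are the only Weyl lattices that are unimodular for the contravariant form.

The appendix to \cite{GGN} answers a question of Lusztig by finding the simple groups over $\ZZ$ whose Lie algebra is unimodular for the reduced Killing form. Here $E_8$ is joined by $\SO_{2n}$, by $\HSpin_{2n}$ with $4\mid n$, and by $\SL_{m^2}/\mu_m$. The second list is longer because these Lie algebras are not Weyl lattices. So the first result fixes the lattice and varies the representation, and the second does the opposite. We let both vary, and ask: \emph{which $V(\la)$ contain a $G$-stable lattice on which the form is unimodular?} For an invariant bilinear form, this asks when the homomorphism from $G$ to the isometry group of the form has a model over $\ZZ$ in which the form stays nondegenerate in every characteristic.

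Invariant and contravariant forms can be handled together. Each automorphism $\sigma$ of the Dynkin diagram with $\sigma^2=1$ and $\sigma\la=\la$ gives a form $B_\sigma$ on $V(\la)$, see \S\ref{defs}. We call $\la$ \emph{$\sigma$-unimodular} if $B_\sigma$ is unimodular on some $G$-stable lattice. For $\sigma=1$ this is the question for the contravariant form, and for $\sigma=-w_0$ it is the question for the invariant form. The two differ only in types $A_n$ ($n\ge2$), $D_n$ ($n$ odd) and $E_6$.

The answer involves the sets
\[
P_a:=\{h\in\ZZ,\ h>1 : k(h+k-1)\text{ is a square for }1\le k\le a\}.
\]
Thus $P_1=\{4,9,16,\dots\}$, and $P_2=\{49,1681,57121,\dots\}$ consists of the numbers $x^2>1$ with $x^2-2y^2=-1$ for some integer $y$. The sets $P_a$ with $a\ge3$ are empty (Lemma \ref{squares}).

\begin{thm}\label{MT}
Let $\sigma$ be a diagram automorphism of $G$ with $\sigma^2=1$, and let $\la$ be a dominant weight fixed by $\sigma$. Then $\la$ is $\sigma$-unimodular if and only if $\la$ is zero, is minuscule, or appears in Table \ref{tab}.
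\end{thm}

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|l|l|c}
Type&$\la$&Conditions&$\sigma$\\ \hline
$A_{N-1}$&$\om_i+\om_j$ \ $(i<j)$&$j-i+2\in P_{\min(i,N-j)}$&$1$\\
&$\om_a+\om_j+\om_{N-b}$&$h:=j-a+2\in P_a$, \ $a+b\le3$,&$1$\\
&\quad$(a<j<N-b)$&$h':=N-b-j+2\in P_b$, \ $h+h'-1\in P_1$&\\
&$\eps\om_{N/2}+\om_a+\om_{N-a}$ \ $(a<N/2)$&$N+\eps-2a+2\in P_a$&$\ne1$\\
&$\eps\om_{N/2}+2\om_1+2\om_{N-1}$&$N+\eps+2,\ 2(N+\eps+1)\in P_1$&$\ne1$\\ \hline
$B_n$&$\om_j+\om_n$ \ $(j<n)$&$2n-2j+3\in P_j$&$1$\\ \hline
$C_n$&$\om_j$ \ $(j\ge2)$&$n-j+2\in P_{\lfloor j/2\rfloor}$&$1$\\
&$\om_1+\om_3$&$n-1\in P_2$&$1$\\ \hline
$D_n$&$\om_j$ \ $(2\le j\le n-2)$, \ $\om_{n-1}+\om_n$&none&any\\
&$\om_i+\om_j$ \ $(i<j\le n-2)$&$j-i+2,\ 2n-i-j+2\in P_i$&any\\
&$\om_1+s$&$n\in P_1$&$1$\\
&$\om_2+s$&$n-1,\ 2n-1\in P_1$&$1$\\
&$\om_1+\om_{n-1}+\om_n$&$n+2\in P_1$&$\ne1$\\ \hline
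$E_6$&$\om_3,\ \om_4,\ \om_5,\ \om_2+\om_3,\ \om_2+\om_5$&none&$1$\\
$E_7$&$\om_3$&none&$1$\\
$E_8$&$\om_8$&none&$1$
\end{tabular}
\medskip
\caption{Nonzero $\sigma$-unimodular weights that are not minuscule. Here $\eps\in\{0,1\}$, with $\eps=0$ for odd $N$. In type $D_n$, $s$ is $\om_{n-1}$ or $\om_n$, and a nontrivial $\sigma$ exchanges these two weights.}\label{tab}
\end{table}

For example, the invariant form is unimodular on a stable lattice in the fourth fundamental representation of $\mathrm{Sp}_{2n}$ exactly for $n=51,1683,57123,\dots$. For the exceptional groups, the nontrivial irreducible representations with a unimodular invariant form are those of dimension $56$ and $8645$ for $E_7$ and $248$ for $E_8$. The adjoint representation occurs only in types $A_{m^2-1}$, $D_n$ and $E_8$, in agreement with \cite{GGN}.

The obstruction disappears after a ramified extension. Nonetheless, over any one number field it forces $\la$ to be small, uniformly in the rank.

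\begin{thm}\label{fields}
Let $\la=\sum c_i\om_i$ and $\sigma$ be as in Theorem \ref{MT}.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item There is a quadratic field $F$ such that $V(\la)\ot F$ contains a $G$-stable $\mathcal O_F$-lattice that is unimodular for $B_\sigma$.
\item For each finite set $S$ of primes there is a constant $C(S)$, independent of $G$, with the following property. If such a lattice exists over a number field unramified outside $S$, then $\sum c_i\le C(S)$.
\end{enumerate}
\end{thm}

The proof of Theorem \ref{MT} first reduces the problem to the rational quadratic forms on the weight spaces. Jantzen's sum formula gives their determinants, and so gives necessary conditions. These conditions are not sufficient, as the representation of $E_6$ of dimension $2925$ shows. To prove existence we use Kostant's Laplacian to produce similarities between rational quadratic spaces. We neither count the unimodular lattices nor decide which of them are even.

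Several of the tools have a history. The link between irreducible reductions and unimodularity goes back to Thompson \cite{Th} and Gross \cite{Gr90}, for finite groups. Detecting invariant unimodular lattices by residues in equivariant Witt groups is the method of Bayer-Fluckiger and Taelman \cite{BT}, see also Serre \cite{Se}; Proposition \ref{crit} is a version of it for highest weight modules. The rational invariant forms for groups of type $A_1$ were computed by Garibaldi \cite{Ga}. Other sequels to Gross's conjecture treat quantum groups \cite{GGNq} and composition factors of maximal weight \cite{Jan17}. Both concern the Weyl lattice, and neither is used here.

\section{Definitions and notation}\label{defs}

We number simple roots as in \cite{Bou}, and refer to \cite{Jan} for representations over $\ZZ$. Long roots have squared length $2$, and $r\in\{1,2,3\}$ is the ratio of the squared lengths of long and short roots. The \emph{support} of $\la=\sum c_i\om_i$ is the set of nodes $i$ with $c_i\ne0$. We put
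\[
c(\la,\mu):=\tfrac12\bigl(|\la+\rho|^2-|\mu+\rho|^2\bigr).
\]
This is positive when $\mu<\la$ are dominant.

Let $\fg$ be the Lie algebra of $G$ over $\QQ$, with Cartan subalgebra $\ft$ and Chevalley generators $X_\alpha$. Let $\tau$ be the anti-automorphism that fixes $\ft$ and exchanges $X_\alpha$ with $X_{-\alpha}$. A \emph{$G$-lattice} in $V:=V(\la)$ is a lattice stable under Kostant's $\ZZ$-form of the enveloping algebra. It is the direct sum of its weight components.

The contravariant form on $V$ is the positive definite form with $(Xx,y)=(x,\tau(X)y)$ for which a chosen highest weight vector has norm $1$. The automorphism $\sigma$ acts on $\fg$ preserving the pinning, and on $V$ as an orthogonal involution fixing that vector. Define
\[
B_\sigma(x,y):=(x,\sigma y).
\]
This form is symmetric, and $X$ has adjoint $\sigma\tau(X)$. Hence the dual $M^\#$ of a $G$-lattice $M$ is a $G$-lattice. The weight space $V_\nu$ pairs only with $V_{\sigma\nu}$. When $\sigma\nu=\nu$ we regard $V_\nu$ as a quadratic space by means of $B_\sigma$. Rescaling $B_\sigma$ gains nothing: the line $V_\la$ is an orthogonal summand, so a multiple $uB_\sigma$ can be unimodular on a $G$-lattice only if $\pm u$ is a square.

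\subsection*{Invariant forms}
Suppose that $\sigma=-w_0$. The automorphism $-\sigma\tau$ of $\fg$ acts on $\ft$ as $w_0$ and preserves the Chevalley lattice. It is therefore induced by an operator $n$ on $V$ that is the product of a representative of $w_0$ in $G(\ZZ)$ and an operator acting by a sign on each weight space. Such an $n$ preserves every $G$-lattice, and $B_\sigma(x,ny)$ is the invariant bilinear form on $V$. So the invariant form and $B_\sigma$ are unimodular on the same $G$-lattices.

\subsection*{Quadratic spaces}
We use the exact sequence
\[
0\to\ZZ\to W(\QQ)\xrightarrow{(\partial_p)}\textstyle\bigoplus_pW(\FF_p)\to0
\]
of \cite[IV.2]{MH}. The residues $\partial_p$ of a space are represented by the discriminant form of any integral lattice in it. A space is \emph{unramified at $p$} if $\partial_p$ vanishes on it. This implies that the valuation $v_p(\det)$ is even, and for $p=2$ the two conditions are equivalent. Scaling by $u$ with $v_p(u)$ even preserves the property. A space is \emph{unramified} if it is so at every $p$. Equivalently, it contains a unimodular lattice, or it is diagonalizable with entries $\pm1$.

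\begin{lemma}\label{squares}
Let $h\in P_1$.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item $h\notin P_3$.
\item Neither $3(h+1)$ nor $3(h-2)$ is a square.
\item If $h'>h$ is a square, then $h'-h\ge5$. If also $h'-h$ is even, then $h'-h\ge12$.
\item If $h<h'$ both lie in $P_2$, then $h'>9h$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $h\in P_3$, then $h(h+1)(h+2)/6$ is a square. By a theorem of Meyl and Watson, the only positive integers with this property are $1$, $2$ and $48$, see \cite{Gy}. None of them is in $P_1$. Part (b) holds because $2$ is not a square modulo $3$, and (c) is clear. For (d), the solution of $x^2-2y^2=-1$ that follows $(x,y)$ has first coordinate $3x+4y$.
\end{proof}

\section{Restriction to weight spaces and Levi subgroups}

\begin{prop}\label{crit}
The weight $\la$ is $\sigma$-unimodular if and only if $V_\nu$ is unramified for every dominant weight $\nu$ fixed by $\sigma$.
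\end{prop}

\begin{proof}
If $M=M^\#$, then $M_\nu$ is a unimodular lattice in $V_\nu$ for every $\sigma$-fixed $\nu$.

For the converse, note that $B_\sigma$ is integral on $V_\ZZ(\la)$. Choose a $G$-lattice $M\supseteq V_\ZZ(\la)$ that is maximal subject to $M\subseteq M^\#$. Then $M^\#/M$ has no nonzero totally isotropic submodule. Let $A$ be its $p$-primary part. If $A$ had exponent $p^e$ with $e\ge2$, then $p^{e-1}A$ would be totally isotropic. So $pA=0$.

Suppose that $A\ne0$, and let $\nu$ be a maximal weight of $A$. It is dominant. A nonzero $v\in A_\nu$ generates a submodule $A'$ whose weights are all $\le\nu$, and $A'_\nu=\FF_pv$. By the adjointness property, $A'$ is totally isotropic if $v$ is orthogonal to $A'_{\sigma\nu}$.

If $\sigma\nu\ne\nu$, then $\sigma\nu\not\le\nu$, because $\nu-\sigma\nu$ has height zero. Hence $A'_{\sigma\nu}=0$, a contradiction. If $\sigma\nu=\nu$, then $A_\nu$ represents $\partial_pV_\nu=0$. We may then choose $v$ to be isotropic, and again we have a contradiction. So $M=M^\#$.
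\end{proof}

In particular minuscule weights are $\sigma$-unimodular, as is $0$.

\begin{lemma}\label{levi}
Let $J$ be a connected $\sigma$-stable subdiagram. If $\la$ is $\sigma$-unimodular, then its restriction to the simple Levi factor defined by $J$ is $\sigma|_J$-unimodular.
\end{lemma}

\begin{proof}
The sum of the $V_\nu$ with $\nu\in\la-\ZZ J$ is the irreducible module for the Levi factor. It is an orthogonal summand of $V$, and every $G$-lattice splits accordingly.
\end{proof}

\section{Determinants and the Laplacian}

For a positive root $\alpha$ put $n_\alpha:=\qf{\la+\rho,\alpha^\vee}$. A \emph{move} from $\la$ to a dominant weight $\mu$ is a pair $(\alpha,k)$, with $k$ an integer and $0<k<n_\alpha/2$, such that $\la+\rho-k\alpha$ is conjugate to $\mu+\rho$ under the Weyl group. Its \emph{value} is
\[
k(n_\alpha-k)=2c(\la,\mu)/|\alpha|^2.
\]
Let $d(\la,\mu)$ be the product of the values of all moves from $\la$ to $\mu$.

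\begin{prop}\label{det}
Fix a prime $p$. Then $v_p(\det V_\nu)$ is even for all $\sigma$-fixed $\nu$ if and only if $v_p(d(\la,\mu))$ is even for all $\sigma$-fixed dominant $\mu$. In particular, if $\la$ is $\sigma$-unimodular, then these $d(\la,\mu)$ are squares.
\end{prop}

\begin{proof}
By the sum formula \cite[II.8.17--8.19]{Jan}, the $p$-adic valuation of the determinant of the contravariant form on $V_\ZZ(\la)_\nu$ is the coefficient of $e^\nu$ in
\[
\sum_{\alpha>0}\ \sum_{0<k<n_\alpha}v_p(n_\alpha-k)\,\chi(\la-k\alpha),
\]
where $\chi$ is the Weyl character. The characters indexed by $k$ and $n_\alpha-k$ are negatives of each other. Hence, modulo squares,
\[
|\det V_\nu|\equiv\prod_\mu d(\la,\mu)^{\dim V(\mu)_\nu}.
\]
For $\sigma$-fixed $\nu$ the factors indexed by $\mu$ and $\sigma\mu$ are equal, so we may restrict the product to $\sigma$-fixed $\mu$. The matrix $(\dim V(\mu)_\nu)$, indexed by the $\sigma$-fixed dominant weights, is unitriangular. The claim follows.
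\end{proof}

To go beyond determinants, consider the complex $C=\Lambda(\fn^-)\ot V$ that computes the homology of $\fn^-$. Give it the positive definite form induced by the contravariant form on $V$ and by the form on $\fn^-$ in which the $X_{-\alpha}$ are orthogonal of norm $2/|\alpha|^2$. Let $D$ be the sum of the differential and its adjoint. Kostant's formula \cite[Th.~5.7]{Ko} says that $D^2$ acts on the weight space $C_\nu$ as the scalar $c(\la,\nu)$. The operator $D$ is self-adjoint, is defined over $\QQ$, and commutes with $\sigma$. So whenever $c(\la,\nu)\ne0$, it gives an isometry
\begin{equation}\label{sim}
C_\nu^{\mathrm{even}}\cong\qf{c(\la,\nu)}\ot C_\nu^{\mathrm{odd}}.
\end{equation}
For $\sigma$-fixed $\nu$ this also holds for the forms twisted by $\sigma$.

\begin{prop}\label{suff}
Suppose that one of the following holds for all $\sigma$-fixed dominant $\mu<\la$:
\begin{enumerate}
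\renewcommand{\theenumi}{\alph{enumi}}
\item $r=1$ and $c(\la,\mu)$ is a square; or
\item $r=2$, $d(\la,\mu)$ is a square, and $c(\la,\mu)$ is a square or twice a square.
\end{enumerate}
Then $\la$ is $\sigma$-unimodular.
\end{prop}

\begin{proof}
In case (b), the prime $2$ is covered by Proposition \ref{det}. So fix $p\nmid r$. We show by descending induction on the $\sigma$-fixed dominant weight $\nu$ that $V_\nu$ is unramified at $p$. This is clear for $\nu=\la$.

Let $\nu<\la$. The space $C_\nu$ is a sum of copies of $V_{\nu+\Sigma A}$, where $A$ runs over the sets of positive roots and $\Sigma A$ is the sum of $A$. If $\sigma A\ne A$, the terms for $A$ and $\sigma A$ together form a hyperbolic space. If $\sigma A=A$, the term is $V_{\nu+\Sigma A}$ scaled by $\pm$ a power of $r$.

In the latter case let $w$ be the shortest element of the Weyl group that makes $\nu+\Sigma A$ dominant. It is fixed by $\sigma$, and hence so is its standard representative in $G(\ZZ)$, which preserves the contravariant form. So $V_{\nu+\Sigma A}\cong V_{\nu'}$ for a $\sigma$-fixed dominant $\nu'\ge\nu+\Sigma A$. By induction, all terms with $A\ne\emptyset$ are unramified at $p$. Since $v_p(c(\la,\nu))$ is even, \eqref{sim} shows that the remaining term $V_\nu$ is unramified at $p$. Now apply Proposition \ref{crit}.
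\end{proof}

We also need a statement in rank one.

\begin{lemma}\label{sl2}
Let $R=\bigoplus R_m$ be a finite-dimensional $\mathfrak{sl}_2$-module over $\QQ$, with a positive definite form for which $e$ and $f$ are adjoint. Suppose that $h\in P_a$ and $R_{h+2a}=0$. Then there is an isometry
\[
R_{h-2}\cong\ker(e|R_{h-2})\perp R_h
\]
that commutes with every operator centralizing $\mathfrak{sl}_2$.
\end{lemma}

\begin{proof}
The space $R_h$ is the orthogonal sum of its intersections with the isotypic components of highest weight $h+2k-2$, for $1\le k\le a$. On the $k$th summand, $ef$ is the scalar $k(h+k-1)$, which is a nonzero square. Dividing $f$ by its square root gives an isometry $R_h\to fR_h$. Finally, $fR_h$ is the orthogonal complement of $\ker e$ in $R_{h-2}$.
\end{proof}

\section{Type $A$}\label{A.sec}

Let $G=\SL_N$. We call the coordinates of $\la+\rho$, normalized to have sum zero, \emph{beads}. The other elements of their coset modulo $\ZZ$ are \emph{holes}. There are $c_i$ holes between the $i$th and $(i+1)$st largest beads. A move replaces two beads by two holes that lie between them and have the same sum, and so a move is determined by its target. Therefore:
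\begin{equation}\label{Amove}
\parbox{0.8\textwidth}{\emph{if $y>y'$ are holes and $y+k$, $y'-k$ are beads ($k\ge1$), then $d(\la,\mu)=k(y-y'+k)$ for some $\mu$.}}
\end{equation}

\subsection*{Type $A_1$}
Let $\la=c\,\om_1$ be unimodular with $c\ge2$. By \eqref{Amove}, $k(c+1-k)$ is a square for $0<k<(c+1)/2$. So $c$ is a square. For $c=4$ the value at $k=2$ is $6$, and for $c\ge9$ the value at $k=3$ contradicts Lemma \ref{squares}(b). Hence $c\le1$. By Lemma \ref{levi}, \emph{in every type, a $\sigma$-unimodular weight has $c_i\le1$ at each node fixed by $\sigma$.}

\subsection*{The case $\sigma=1$: necessity}
Let $\la$ be unimodular with support $i_1<\dots<i_t$, where $t\ge2$, and let $y_1>\dots>y_t$ be the corresponding holes. By \eqref{Amove} with $k=1$, each $h_{uv}:=y_u-y_v+1$ with $u<v$ lies in $P_1$. Note that $h_{u,u+1}=i_{u+1}-i_u+2$. If $t=2$, then \eqref{Amove} applies for all $k\le\min(i_1,N-i_2)$, and this gives the first row of the table.

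Suppose $t\ge3$. Since $h_{u,u+2}=h_{u,u+1}+h_{u+1,u+2}-1$, Lemma \ref{squares}(c) shows that no $h_{u,u+1}$ equals $4$. So consecutive support nodes are at distance at least $7$. If $t\ge4$, then \eqref{Amove} gives $h_{23}\in P_3$, which is impossible. Hence $t=3$.

Put $a=i_1$ and $b=N-i_3$. Then $h_{12}\in P_{\min(a,7)}$ and $h_{23}\in P_{\min(b,7)}$, so $a,b\le2$. If $a=b=2$, then $h_{13}$ also lies in $P_2$. It is strictly between $\max(h_{12},h_{23})$ and twice that number, which contradicts Lemma \ref{squares}(d). This gives the second row.

\subsection*{The case $\sigma=1$: existence}
Write $\om_0=\om_N=0$. In the first row, the dominant weights below $\la$ are the $\om_{i-k}+\om_{j+k}$. They have $c(\la,\mu)=k(h+k-1)$ with $h=j-i+2$, so Proposition \ref{suff} applies.

In the second row, the dominant weights $\le\la$ are
\[
\mu_{kl}=\om_{a-k}+\om_{j+k-l}+\om_{N-b+l}\qquad(0\le k\le a,\ 0\le l\le b),
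\]
and $c(\la,\mu_{kl})=k(h-1)+l(h'-1)+k^2-kl+l^2$. For $(k,l)=(1,0),(0,1),(1,1),(2,0)$ this equals $h$, $h'$, $h+h'-1$, $2(h+1)$ respectively. So Proposition \ref{suff} applies if $a=b=1$. By symmetry it remains to treat $(a,b)=(2,1)$, where $c(\la,\mu)$ is a square for each $\mu<\la$ except possibly $\mu_{21}$.

We use skew Howe duality \cite{Ho}. With monomials orthonormal,
\[
\Lambda(\QQ^N\ot\QQ^3)=\bigoplus_\mu V(\mu)\ot V'(\mu^t),
\]
where $\mu^t$ lists the three column lengths of the partition $\mu$ and $V'(\mu^t)$ is an irreducible $\mathfrak{gl}_3$-module. The joint highest weight vectors are monomials, so this is an orthogonal sum of tensor products of normalized contravariant forms.

Tensor with the exterior algebra of the negative nilradical of $\mathfrak{gl}_3$, and take the part of $\mathfrak{gl}_3$-weight $\la^t$. The result has an orthonormal basis of vectors homogeneous for weight and parity. It equals $\bigoplus_{\mu\le\la}V(\mu)\ot C(\mu)$, where $C(\mu)$ is the $\la^t$-weight space in Kostant's complex for $V'(\mu^t)$. Here $C(\la)=\qf1$ lies in degree zero. So all $V(\la)_\nu$ are unramified provided that
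\begin{equation}\label{evenodd}
C(\mu)^{\mathrm{even}}\cong C(\mu)^{\mathrm{odd}}\qquad\text{for all }\mu<\la.
\end{equation}
We have $\mu_{kl}^t=\la^t+k\beta+l\beta'$ with $\beta=(0,1,-1)$ and $\beta'=(1,-1,0)$, and therefore $c(\mu^t,\la^t)=c(\la,\mu)$. Thus \eqref{sim} gives \eqref{evenodd} for $\mu\ne\mu_{21}$.

For $\mu=\mu_{21}$, let $W_{kl}$ be the weight space of $V'(\mu^t)$ of weight $\mu^t-k\beta-l\beta'$. Then
\[
C(\mu)^{\mathrm{even}}\cong W_{21}\perp W_{10}\perp W_{00},\qquad C(\mu)^{\mathrm{odd}}\cong W_{11}\perp W_{10}\perp W_{20}.
\]
As $\qf{\mu^t,\beta^\vee}=h+1$, we have $W_{20}\cong\qf{2h(h+1)}\cong W_{00}$. For the $\mathfrak{sl}_2$ attached to $\beta$, the module $\bigoplus_kW_{k1}$ has highest weights $h+2$ and $h$. Since $h\in P_2$, Lemma \ref{sl2} gives $W_{21}\cong W_{11}$. This proves \eqref{evenodd}.

\subsection*{The case $\sigma\ne1$}
Now $N\ge3$ and the set of beads is symmetric about $0$. Taking $y'=-y$ in \eqref{Amove} gives a $\sigma$-fixed target. So if $\la$ is $\sigma$-unimodular, then $x^2-y^2$ is a square whenever $x$ is a bead, $y$ is a hole, and $x>y>0$.

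Call a hole $y>0$ a \emph{corner} if $y+1$ is a bead. If there is no corner, then $\la$ is $0$ or $\om_{N/2}$. Given a corner $y$, put $h=2y+1$. Let $a$ be the length of the run of beads starting at $y+1$, and let $b$ be the length of the run of positive holes ending at $y$. Then
\begin{equation}\label{corner}
k(h+k-1)\ \ (1\le k\le a)\qquad\text{and}\qquad k(h-k+1)\ \ (1\le k\le b)
\end{equation}
are squares. Parts (a), (b) and (c) of Lemma \ref{squares} give, in turn, $a\le2$, $b\le2$ and $(a,b)\ne(2,2)$.

Two consecutive corners would therefore be at distance at most $4$. Their values of $h$ would differ by an even number at most $8$, contrary to Lemma \ref{squares}(c). So there is exactly one corner, which means that
\[
\la=\eps\om_{N/2}+b(\om_a+\om_{N-a}),\qquad h=N+\eps+2b-2a.
\]
The conditions \eqref{corner} are then those in the third and fourth rows of the table.

Conversely, suppose these conditions hold. The $\sigma$-fixed dominant weights below $\la$ are $\eps\om_{N/2}$; the weight $\eps\om_{N/2}+\om_1+\om_{N-1}$ if $a+b=3$; and the weight $\eps\om_{N/2}+\om_2+\om_{N-2}$ if $b=2$. For the first two, $c(\la,\mu)$ is one of the numbers in \eqref{corner}, and for the third it is $4$. Proposition \ref{suff} applies. This proves Theorem \ref{MT} in type $A$.

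\section{Types $B$, $C$ and $D$}

We use the standard coordinates, and in type $D$ we assume by symmetry that the last coordinate of $\la$ is nonnegative. The \emph{beads} are now the absolute values of the coordinates of $\la+\rho$. The \emph{holes} are the other positive elements of their coset modulo $\ZZ$. A dominant weight that differs from $\la$ by an element of the root lattice is determined by its beads. In type $D$ it is $\sigma$-fixed if $0$ is a bead.

\begin{lemma}\label{BCD}\
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item If $\mu$ arises by replacing two nonzero beads by two holes, there is at most one move from $\la$ to $\mu$. In particular, if $y>y'$ are holes and $y+k$, $y'+k$ are beads ($k\ge1$), then replacing these beads by these holes gives $d(\la,\mu)=k(y+y'+k)$.
\item Let $\mu$ arise by replacing a bead $x$ by a hole $y<x$, with $x-y$ even in type $C$. Put $\Delta=x^2-y^2$, and let $m$ be the number of beads among $(x+y)/2$ and $(x-y)/2$. Modulo squares, $d(\la,\mu)$ is $(\Delta/2)^m$ in type $D$, and $\Delta(\Delta/2)^m$ in types $B$ and $C$.
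\end{enumerate}
\end{lemma}

\begin{proof}
Let $x>x'$ be the $i$th and $j$th beads. A move with root $\eps_i-\eps_j$ replaces them by $x-k>x'+k$. A move with root $\eps_i+\eps_j$ replaces them by $x-k>|x'-k|$. In (a), the larger new bead determines $k$. The smaller one then determines the root, because $x'>0$.

In (b), there is one move with root $\eps_i$ or $2\eps_i$ in types $B$ and $C$, and its value is $\Delta$ or $\Delta/4$. Any other move must replace $\{x,x'\}$ by $\{x',y\}$. This happens exactly for the root $\eps_i+\eps_j$ with $x'=(x\pm y)/2$, once for each such bead $x'$. Each of these moves has value $\Delta/2$.
\end{proof}

\subsection*{Type $B_n$ ($n\ge2$)}
Let $\la\ne0,\om_n$ be unimodular. Let $j$ be the largest support node less than $n$, and let $i<j$ be the next support node, with $i=0$ if there is none. If $y$ is the lowest hole, then $y+1,\dots,y+j-i$ are beads.

If $c_n=0$, the beads are half-integers and $1/2$ is a bead. Replacing $y+1$ by $y$ has $m=1$, so $d(\la,\mu)\equiv2$, a contradiction.

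So $c_n=1$, the beads are integers, and $y=n-j+1\ge2$. Replacing $y+k$ by $y$ has $m=0,2,0$ for $k=1,2,3$. Hence $d(\la,\mu)\equiv k(h+k-1)$, where $h=2y+1$. It follows that $j-i\le2$ and $h\in P_{j-i}$.

If $i>0$, then $j-i+2$ is a square by \S\ref{A.sec} and Lemma \ref{levi}, so $j-i=2$. Lemma \ref{BCD}(a), for the holes $y+3$ and $y$, then shows that $h+3$ is a square. This contradicts Lemma \ref{squares}(c). So $i=0$ and $\la$ is as in the table.

Conversely, for $\la$ in the table the dominant weights below it are the $\om_{j-k}+\om_n$, where $\om_0=0$. We have just computed their $d(\la,\mu)$, and $c(\la,\mu)=k(h+k-1)/2$. Proposition \ref{suff} applies.

\subsection*{Type $C_n$ ($n\ge3$)}
Let $\la\ne0$ be unimodular. The Levi factor of type $B_2$ shows that $c_n=0$. Define $j$, $i$ and $y=n-j+1\ge2$ as before, and put $h=y+1$. For $2k\le j-i$ and $k<y$, replacing $y+2k$ by $y$ has $m=2$, so $d(\la,\mu)\equiv k(h+k-1)$.

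We apply this successively for $k=1,2,3$, as far as $2k\le j-i$ allows. The condition for $k=1$ gives $y\ge3$, and the condition for $k=2$ gives $y\ge48$, so $k<y$ holds each time. We conclude that $j-i\le5$, and that $h\in P_{\lfloor(j-i)/2\rfloor}$ if $j-i\ge2$.

If $i=0$, then $\la$ is minuscule or in the table. Conversely, the dominant weights below $\om_j$ are the $\om_{j-2k}$, with $c(\la,\mu)=k(h+k-1)$, and Proposition \ref{suff} applies.

Suppose $i>0$. Then $j-i+2$ is a square, so $j-i=2$, and hence $y\ge3$. Apply \S\ref{A.sec} to the nodes $1,\dots,n-1$. Because $j-i<7$, the support is $\{i,j\}$. Because $4\notin P_2$ and $n-j\ge2$, we have $i=1$. Thus $\la=\om_1+\om_3$ and $h=n-1$. The dominant weights below $\la$ are $\om_4$, $2\om_1$, $\om_2$ and $0$. By Lemma \ref{BCD}, the corresponding $d(\la,\mu)$ are, modulo squares,
\[
4,\qquad h,\qquad 2(h+1),\qquad 2(h+1),
\]
and the $c(\la,\mu)$ agree with these up to squares and factors of $2$. So $\la$ is unimodular if and only if $h\in P_2$.

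\subsection*{Type $D_n$ ($n\ge4$), with $c_{n-1}\ne c_n$}
Here $\sigma=1$. For unimodular $\la$ we have $c_{n-1}=0$ and $c_n=1$, so the beads are half-integers and include $1/2$ and $3/2$. Suppose $\la\ne\om_n$. Let $j\le n-2$ be the largest support node other than $n$, and define $i$ as before. The lowest hole is $y=n-j+\frac12$. Put $h=n-j+1$.

For $k\le\min(3,j-i)$, replacing $y+k$ by $y$ has $m=1$. For $k=1,2,3$ this gives
\[
d(\la,\mu)=c(\la,\mu)=h,\quad 2h+1,\quad 3(h+1).
\]
By Lemma \ref{squares}(b), $j-i\le2$. If $i>0$, the type $A$ subdiagram on the nodes $1,\dots,n-2,n$ contains three support nodes, which forces $j-i\ge7$. So $i=0$ and $\la$ is as in the table. Conversely, for such $\la$ the moves just listed reach every dominant weight below it, and Proposition \ref{suff} applies.

\subsection*{Type $D_n$, with $c_{n-1}=c_n$: necessity}
Now $0$ is a bead and $\sigma$ is arbitrary. Put $\varpi_j=\eps_1+\dots+\eps_j$. This is $\om_j$ for $j\le n-2$, and $\varpi_{n-1}=\om_{n-1}+\om_n$.

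Let $\la$ be $\sigma$-unimodular. If $\sigma\ne1$, the Levi factor of type $A_3$ on the last three nodes shows that $c_n\le1$, and that $c_{n-2}=0$ if $c_n=1$. So for either $\sigma$, the weight $\la$ is a sum of distinct $\varpi_j$. Suppose that there are at least two summands, and let $i<j$ be the two largest indices. The two lowest holes are $y'=n-j$ and $y=n-i+1$. Put
\[
h=j-i+2,\qquad h'=y+y'+1=2n-i-j+2.
\]
By Lemma \ref{BCD}(a), $h'$ is a square.

Assume first that $j\le n-2$ or $\sigma=1$. Then $h$ is a square, by restriction to the nodes $i,\dots,j$. As $h'-h=2(n-j)$, Lemma \ref{squares}(c) gives $j\le n-6$. Now \S\ref{A.sec}, applied to the nodes $1,\dots,n-2$, shows that $\la=\om_i+\om_j$ with $i\le2$ and $h\in P_i$. Lemma \ref{BCD}(a) with $k\le i$ gives $h'\in P_i$, as required.

Assume next that $j=n-1$ and $\sigma\ne1$. Then $y'=1$, and $2$ and $3$ are beads. Suppose $y+2$ is a bead. Lemma \ref{BCD}(a) with $k=2$ shows that $2(y+3)$ is a square. Lemma \ref{BCD}(b) with $x=y+2$ has $m=1$, and shows that $2(y+1)$ is a square. This contradicts Lemma \ref{squares}(c). So either $i=1$, or $i-1$ lies in the support. The latter is excluded by a Levi factor of type $A_2$. Hence $\la=\om_1+\varpi_{n-1}$, and $h'=n+2$ is a square.

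\subsection*{Type $D_n$, with $c_{n-1}=c_n$: existence}
Let $U$ be the natural module, with its orthonormal weight basis. The element of $\mathrm O(U)$ that exchanges the basis vectors of weights $\pm\eps_n$ induces the nontrivial $\sigma$. For both choices of $\sigma$, the form $B_\sigma$ is unimodular on the monomial lattice in
\[
F_{j,i}:=\Lambda^jU\ot\Lambda^iU.
\]
In particular $\varpi_j$ is $\sigma$-unimodular, since $V(\varpi_j)=F_{j,0}$.

Two commuting copies of $\mathfrak{sl}_2$ act on $\bigoplus F_{j,i}$ and centralize $\mathrm O(U)$, see \cite{Ho}. Their raising operators are the polarization $e\colon F_{j,i}\to F_{j+1,i-1}$ and the contraction $e'\colon F_{j,i}\to F_{j-1,i-1}$. The lowering operators are their adjoints, and $F_{j,i}$ has weights $j-i=h-2$ and $2n-i-j=h'-2$. Let $K_{j,i}$ be the kernel of $e'$ on $F_{j,i}$. For $i\le j\le n-1$, the kernel of $e$ on $K_{j,i}$ is $V(\varpi_i+\varpi_j)$, with its normalized form.

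If $h,h'\in P_i$, Lemma \ref{sl2} gives
\begin{gather*}
F_{j,i}\cong K_{j,i}\perp F_{j-1,i-1},\qquad F_{j+1,i-1}\cong K_{j+1,i-1}\perp F_{j,i-2},\\
K_{j,i}\cong V(\la)\perp K_{j+1,i-1},
\end{gather*}
where $F_{j,-1}=0$. These isometries commute with the torus and with $\sigma$. So every $\sigma$-fixed weight space of $V(\la)$ is unramified.

Finally let $(i,j)=(1,n-1)$ and $\sigma\ne1$, with $h'$ a square. The first isometry still holds. The orthogonal complement of $V(\la)$ in $K_{n-1,1}$ is isomorphic to $\Lambda^nU$. This is the sum of two submodules that are orthogonal for the contravariant form and are exchanged by $\sigma$. Its $\sigma$-fixed weight spaces are therefore hyperbolic for $B_\sigma$, and we conclude as before.

\section{Proof of Theorem \ref{MT}}

Only the exceptional types remain. In the simply laced case, the zero weight space $\ft$ of the adjoint module carries the form given by the Cartan matrix. So for $\sigma=1$ the highest root $\theta$ is unimodular for $E_8$. It is not $\sigma$-unimodular for $E_6$ or $E_7$, where the determinant is $\pm3$ or $2$.

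\subsection*{Types $G_2$ and $F_4$}
For $G_2$ the candidates are $\om_1$, $\om_2$ and $\om_1+\om_2$. Their weight spaces of weights $0$, $\la-\alpha_1-\alpha_2$ and $\la-\alpha_1-\alpha_2$ have Gram matrices $(2)$, $(3)$ and $\left(\begin{smallmatrix}4&1\\1&2\end{smallmatrix}\right)$. None has square determinant.

For $F_4$, the Levi factor $B_3$ forces $c_1=c_2=0$, and then the Levi factor $C_3$ forces $c_3=0$. The zero weight space of $V(\om_4)$ has the Cartan matrix of $A_2$ as a Gram matrix, with determinant $3$.

\subsection*{Type $E_n$ with $\sigma=1$: reductions}
Suppose that a unimodular $\la$ has at least two support nodes. Choose two of them with no other on the path between them. Their distance is at most $6$, so by \S\ref{A.sec} it is $2$.

In $D_m$ with $5\le m\le7$, the only unimodular weights with several support nodes are $\om_{m-1}+\om_m$ and, for $m=5$, the weights $\om_2+s$. Apply this to the subdiagrams $\{1,\dots,5\}$ and $\{2,\dots,n\}$. It excludes the pairs $\{1,4\}$, $\{4,6\}$, $\{5,7\}$ and $\{6,8\}$. The other pairs at distance $2$ lie in both subdiagrams, so $\la$ is $\om_3+\om_5$, $\om_2+\om_3$ or $\om_2+\om_5$. The first is excluded by the Levi factor $A_5$, because $4\notin P_2$. The last is excluded for $n\ge7$ by the factor $D_{n-1}$.

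\subsection*{Exterior powers of minuscule modules}
For $E_6$, the modules $\Lambda^jV(\om_1)$ with $j=2,3,4$ are irreducible, with highest weights $\om_3$, $\om_4$, $\om_2+\om_5$ and dimensions $351$, $2925$, $17550$. These modules and their duals contain unimodular lattices, namely the exterior powers of the Weyl lattices. This completes $E_6$ for $\sigma=1$.

For $E_7$, let $U=V(\om_7)$. Contraction $e$ with the symplectic form, together with its adjoint $f$, defines an action of $\mathfrak{sl}_2$ on $\Lambda U$, in which $\Lambda^jU$ has weight $28-j$. Let $K_j$ be the kernel of $e$ on $\Lambda^jU$. For $j=2,3,4,5$ it is irreducible, with highest weights $\om_6$, $\om_5$, $\om_4$, $\om_2+\om_3$ and dimensions $1539$, $27664$, $365750$, $3792096$. (Here and above, irreducibility follows by comparing with Weyl's dimension formula.)

Since $\Lambda^jU=K_j\perp f\Lambda^{j-2}U$, the determinant of $(K_j)_\nu$ equals, modulo squares, the determinant of $ef$ on $(\Lambda^{j-2}U)_\nu$. The eigenvalue of $ef$ on $f^{k-1}K_{j-2k}$ is $k(29-j+k)$. Taking $\nu=0,\om_7,\om_6,\om_7$ for $j=2,3,4,5$ gives $28$, $27$, $26$, and $52$ times a power of $25$. So none of these four weights is unimodular. The weight $\om_2$ is excluded by the Levi factor $E_6$.

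For $E_7$ this leaves only $\om_3$ undecided. For $E_8$, restriction to $E_7$ leaves only $\om_3$ and $\om_7$ undecided.

\subsection*{The exterior square of the adjoint module}
For $E_6$, $E_7$, $E_8$, the kernel of the bracket $\Lambda^2\fg\to\fg$ is $V(\la)$ with $\la=\om_4$, $\om_3$, $\om_7$ respectively. Let $g=12,18,30$ be the Coxeter number. There are $g-2$ unordered pairs of roots with sum $\theta$, and the coroot of $\theta$ has norm $2$. So the adjoint of the bracket multiplies norms by $(g-2)+2$, and
\[
\Lambda^2\fg\cong V(\la)\perp\qf g\ot\fg.
\]
The vectors $X_\alpha\wedge X_\beta$ are orthonormal, and $\sigma$ permutes them up to sign. Hence in $W(\QQ)/\ZZ$ we have
\begin{equation}\label{wedge}
[V(\la)_\theta]=\pm\bigl([\ft]-\qf g\bigr),
\end{equation}
where $\ft$ carries $B_\sigma$ and the sign is $+$ for $\sigma=1$.

For $E_8$ this shows that $V(\om_7)_\theta$ has determinant $30$, so $\om_7$ is not unimodular.

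For $E_7$, the space $\ft\perp\qf2$ contains the $E_8$ lattice. Since $\qf{2,2}\cong\qf{1,1}$, Witt cancellation gives $\ft\cong\qf{1,1,1,1,1,1,2}$. So \eqref{wedge} vanishes. At weight zero, both $\Lambda^2\ft$ and $\qf{18}\ot\ft$ are diagonal with six entries $2$ and all other entries $1$, so both are unramified. At the remaining dominant weight spaces, $V(\la)$ agrees with $\Lambda^2\fg$ and has an orthonormal basis. Thus $\om_3$ is unimodular.

\subsection*{Type $E_8$, weight $\om_3$}
In the coordinates of \cite{Bou}, $2(\la+\rho)=(-1,3,5,7,9,11,13,53)$. All $n_\alpha$ are at most $33$, so a move of value $38$ has $k=2$ and $n_\alpha=21$. Three roots have $n_\alpha=21$: the root $\eps_8-\eps_6$, and the two roots $\frac12(\pm1,\dots,\pm1)$ whose minus signs are in positions $\{2,3\}$ or $\{1,5\}$. For the last two, $\la+\rho-2\alpha$ has two equal coordinates and is singular. For the first,
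\[
2(\la+\rho-2\alpha)=(-1,3,5,7,9,15,13,49).
\]
This is regular, because its entries have distinct absolute values and no signed sum of all eight is zero. So $d(\la,\mu)=38$ for some $\mu$, and $\om_3$ is not unimodular.

\subsection*{Type $E_6$ with $\sigma\ne1$}
By \S\ref{A.sec}, the restriction of a $\sigma$-unimodular $\la$ to the Levi factor $A_5$ agrees with that of $0$, $\om_4$ or $2\om_1+\om_4+2\om_6$. The nodes $2$ and $4$ are fixed by $\sigma$ and adjacent, so they cannot both lie in the support. Since $\om_2=\theta$ has been excluded, two weights remain.

Let $\la=2\om_1+\om_4+2\om_6$. Then $n_\theta=18$, and $(\theta,2)$ is a move of value $32$ to $\mu=2\om_1+2\om_6$. Any move to $\mu$ has $n_\alpha\in\{33,18,12\}$. On the twelve $\sigma$-fixed positive roots, $n_\alpha$ takes the values $1,2,3,4,5,7,10,11,13,15,17,18$. So $(\theta,2)$ is the only move to $\mu$ fixed by $\sigma$, and the total number of moves to $\mu$ is odd. Hence $d(\la,\mu)$ is not a square.

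Let $\la=\om_4$. The $+1$-eigenspace of $\sigma$ on $\ft$ contains an integral lattice of determinant $4$. The $-1$-eigenspace has basis $\alpha_1-\alpha_6$, $\alpha_3-\alpha_5$, and $B_\sigma$ restricts to $\qf{-4,-3}$ on it. By \eqref{wedge},
\[
\partial_3V(\la)_\theta=\pm\bigl(\qf{-1}-\qf1\bigr),
\]
which is nonzero in $W(\FF_3)\cong\ZZ/4$. So $\om_4$ is not $\sigma$-unimodular, and Theorem \ref{MT} is proved.\qed

\begin{rmk*}
The weight $\om_4$ of $E_6$ is unimodular for $\sigma=1$, so all its $d(\la,\mu)$ are squares. The obstruction for the invariant form is therefore invisible to Proposition \ref{det}.
\end{rmk*}

\section{Complements to Theorem \ref{MT}}

\subsection*{Orthonormal weight bases}
A positive definite rational quadratic space is unramified exactly when it has an orthonormal basis. So Proposition \ref{crit} turns the case $\sigma=1$ into a statement about when square roots can be avoided in writing down a representation.

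\begin{cor}
The module $V(\la)$ has a $\QQ$-basis of weight vectors in which the matrix of each $X_{-\alpha}$ is the transpose of the matrix of $X_\alpha$ if and only if $\la$ is zero, is minuscule, or appears in Table \ref{tab} with $\sigma=1$ allowed.
\end{cor}

\subsection*{Number fields}
\begin{proof}[Proof of Theorem \ref{fields}]
For (a) we take a middle lattice, as in \cite{Se}. Let $M$ be as in the proof of Proposition \ref{crit}. That proof shows, with no hypothesis on the $V_\nu$, that $qM^\#\subseteq M$ for some squarefree $q>1$. Put $F=\QQ(\sqrt q)$. At a prime $p\mid q$ we have $M\ot\ZZ_p=M_0\perp M_1$, with $M_0$ unimodular and $M_1^\#=p^{-1}M_1$. It follows that $\mathcal O_FM+\sqrt q\,\mathcal O_FM^\#$ is unimodular.

For (b), enlarge $S$ so that it contains $2$ and $3$. Call a nonzero rational number an \emph{$S$-square} if its valuation is even at all primes outside $S$. The hypothesis implies that $\det V_\nu$ is an $S$-square for all $\sigma$-fixed $\nu$. This property passes to $\sigma$-stable Levi factors. By Proposition \ref{det}, it implies that $d(\la,\mu)$ is an $S$-square for all $\sigma$-fixed $\mu$. Every Dynkin diagram is covered by two connected $\sigma$-stable subdiagrams of type $A$, so we may assume that $G=\SL_N$.

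For each $R$ there is a bound $K(R)$ such that any three distinct positive integral $S$-squares in an interval of length $R$ are at most $K(R)$. Indeed, their product gives an integral point on one of finitely many curves $sv^2=u(u+a)(u+b)$ with $0<a<b\le R$, and Siegel's theorem applies \cite[IX.4.3]{Si}. Put $K=\max(5,K(2))$.

Suppose $\sigma=1$. If $c_i\ge6$, the computation in type $A_1$ shows that $c_i$, $c_i-1$ and $c_i-2$ are $S$-squares. So $c_i\le K$ for all $i$, and it remains to bound the size $t$ of the support. Let $H_1>\dots>H_t$ be the runs of holes lying between beads. Call an index $u<t$ \emph{long} if there are at least three beads between $H_u$ and $H_{u+1}$.

If $u$ and $v\ge u+2$ are long, apply \eqref{Amove} with $y=\max H_{u+1}$, $y'=\min H_v$ and $k=1,2,3$. This gives $v-u\le K$. If neither $u$ nor $u+1$ is long and $u+2<t$, then the maxima of $H_u$, $H_{u+1}$, $H_{u+2}$ lie in an interval of length $2K+4$. Applying \eqref{Amove} to each of them, with $y'=\min H_t$ and $k=1$, gives $t-u\le K(2K+4)$.

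So, apart from boundedly many indices near $t$, one of any two consecutive indices is long. The long indices lie in an interval of length $K$. Hence $t$ is bounded.

Suppose $\sigma\ne1$. The numbers in \eqref{corner} are $S$-squares, so a corner with $h>K$ has $a,b\le2$. Three consecutive such corners give three $S$-squares $h$ in an interval of length $16$. So at most two corners have $h>\max(K,K(16))$, and each of these ends a run of at most two holes. This bounds the number of holes between beads, which is $\sum c_i$.
\end{proof}

\end{document}
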